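# Conserved edge-mode stress flattens galaxy rotation curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravitational edge modes on the boundaries of bound regions have been proposed as a substitute for dark matter in galaxies. The rotation curves derived so far assume spherical or cylindrical symmetry, and the spherical equation has no asymptotically flat solution. We restore the anisotropic stress of the edge-mode fluid and impose its force balance. We assume a pressure $\hat P=\zeta\hat\rho/3$ with $v^2\ll\zeta\le1$, and a positivity condition which, for trace-free stress, is the dominant energy condition. In the weak field and with no symmetry, we prove that the sphere-averaged halo velocity never decreases with radius. A bounded rotation curve therefore reaches a non-zero plateau, which under a mild density bound is the same in every direction. We close the halo at the matter horizon with a unique trace-free surface stress, and construct exact spherical solutions of the Einstein equations with a uniform error bound. If the horizon also obeys a universal local law, of unspecified form, the plateau satisfies $v_\infty^4=a_0GM_b$. We characterise the allowed laws. They include trace-free halos that reproduce the radial acceleration relation, which had been reported to be impossible.

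## 1 Introduction

Cold dark matter accounts well for the universe on large scales, but it leaves the regularities of individual galaxies to the details of their formation. Rotation curves stay flat far outside the visible matter. The plateau speed obeys the baryonic Tully–Fisher relation $v_\infty^4\propto M_b$ [1]. The total acceleration follows the baryonic one along the radial acceleration relation (RAR) [2], as anticipated by Modified Newtonian Dynamics (MOND) [3].

Umeh has proposed that the missing gravity comes from boundaries [4, 5, 6]. Spacetime is cut at the matter horizon, where a region leaves the Hubble flow, and the surface stress left by the glueing is identified with gravitational edge modes. Coarse-graining gives a halo described by modified Bessel functions. Kumar, Enzi and Bacon reached the same spherical equation, and a cylindrical counterpart, from a non-Dirichlet variational principle. They fitted 143 galaxies [7] and the Milky Way [8]. These calculations impose a symmetry, are linear in the potential, and have a velocity scale that depends on parameters set for each galaxy. In addition, Sengupta has argued that no trace-free effective source is compatible with the RAR [9], and the surface stress of [6] is trace-free.

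We show that flatness can be derived from force balance, without a density ansatz or any symmetry. Particular spherical halos with large pressures are already known to give flat curves. Examples are counter-streaming radial flows [10, 11], braneworld Weyl stresses [12, 13] and the anisotropic fluids of [9]. Those works prescribe the flow, the rotation curve or a relation between metric functions. Our result covers every halo in a class defined by an equation of state and an inequality. The tools are von Laue's stress identity [14] and the monotonicity and rescaling arguments developed for stationary varifolds [15, 16]. The tools are classical, and our contribution is what they imply for galaxies.

Section 2 reviews the existing model and states our assumptions. Section 3 constructs the halo and its boundary, section 4 derives the observable consequences, and section 5 concludes. We set $c=1$ and $\kappa=8\pi G$, and neglect cosmic expansion across the halo. Hats denote coarse-grained edge modes, tildes denote boundary quantities, and $-$ and $+$ label the inner and outer sheets. Indices $a,b$ refer to spacetime, $i,j$ to space and $A,B$ to a sphere. We write $n_i=x_i/r$, and $\langle\cdot\rangle$ is the average over the sphere of radius $r$.

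## 2 Edge-mode fluid and its equilibrium

### 2.1 Review of the edge-mode rotation curve

In [6] a timelike boundary carries the stress $\tilde Z_{ab}=\tilde\sigma_{ab}/\kappa$, where $\tilde\sigma_{ab}$ is the trace-free part of its extrinsic curvature $\tilde K_{ab}$. Averaging over many boundaries gives a fluid with density $\hat\rho$, pressure $\hat P=\zeta\hat\rho/3$ and an anisotropic stress. A plain average stays trace-free, so that $\zeta=1$. Other values enter [6] through a coefficient interpreted there as a bulk viscosity.

The anisotropic stress is then dropped, and $\hat\rho$ is found from an approximate solution for $\tilde\sigma_{ab}$. With $Y=r^2\,{\rm d}\hat\Phi/{\rm d}r$, the circular velocity $v$ obeys

$$
Y''=\frac{v^2}{r_c},\qquad v^2=v_b^2+\frac{Y}{r}. \tag{2.1}
$$

Here $v_b$ is the baryonic contribution. The length $r_c$ is the horizon radius in [6] and a coarse-graining scale in [7].

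Suppose that $v_b\to0$ and $v\to v_\infty>0$ at large $r$. Integrating the first equation twice gives $Y/r\sim v_\infty^2r/(2r_c)$, which contradicts the second. Hence no solution of (2.1) is asymptotically flat. A solution can be nearly flat for $r\ll r_c$, where $Y\propto r$ approximately solves the homogeneous equation, but the amplitude of that mode is an integration constant.

### 2.2 Equation of state and force balance

We keep the fluid of [6], including its anisotropic stress, and do not use (2.1). Let $S_{ij}$ be its full spatial stress and $S=S_{ii}=3\hat P$. We take $S_{ij}$ to be locally integrable, and continuous away from the centre. Inside the matter horizon, $r<r_\star\le\infty$, we assume the following.

- **(A)** The halo is static and $S=\zeta\hat\rho$, with $\zeta$ constant and $0<\zeta\le1$.
- **(B)** The sum of any two principal pressures is non-negative. Equivalently, $W_{ij}=S\delta_{ij}-S_{ij}$ is positive semi-definite.

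Since $W_{ii}=2S$, condition (B) gives $\hat\rho\ge0$ and bounds every principal pressure by $|p_i|\le\zeta\hat\rho$. For $\zeta=1$ it is exactly the dominant energy condition. For any $\zeta$ it holds whenever the pressures are non-negative.

Write $g_{00}=-(1+2\Phi)$, and let $\rho_b$ be the density of non-relativistic baryons. To first order, the $R_{00}$ equation and the Bianchi identity are

$$
\nabla^2\Phi=4\pi G\left[\rho_b+(1+\zeta)\hat\rho\right],\qquad \partial_jS_{ij}=0, \tag{2.2}
$$

both understood as distributions. Baryonic stresses and gravitational forces enter the force balance only at second order. The weight of the halo is smaller than the retained terms by a factor of order $v^2/\zeta$, so (2.2) applies when $\zeta\gg v^2\sim10^{-6}$. Section 3.3 bounds the correction in spherical symmetry. The pressureless source of [7] lies outside this class.

## 3 Edge-mode halo and matter horizon

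### 3.1 Monotonicity of the halo velocity

Define $v^2(\mathbf x)=\mathbf x\cdot\nabla\Phi$. In the mid-plane of an axisymmetric galaxy this is the squared circular speed. Let $M_b(r)$ and $\hat M(r)$ be the integrals of $\rho_b$ and $\hat\rho$ over the ball of radius $r$. Gauss's theorem gives, for any geometry,

$$
\langle v^2\rangle=\frac{GM_b(r)}{r}+\hat v^2(r),\qquad \hat v^2\equiv(1+\zeta)\frac{G\hat M(r)}{r}. \tag{3.1}
$$

Split the trace into the radial pressure $S_r=n_in_jS_{ij}$ and the remainder $S_\perp=S-S_r=n_in_jW_{ij}\ge0$. The total radial thrust on the sphere is $F(r)=\oint S_r\,{\rm d}A$. Force balance implies $\partial_j(x_iS_{ij})=S$. Integrating over the ball gives

$$
\zeta\hat M(r)=rF(r),\qquad\text{so that}\qquad \hat v^2=\frac{1+\zeta}{\zeta}\,GF. \tag{3.2}
$$

The derivative of the first relation is $\oint S\,{\rm d}A=F+rF'$. Therefore

$$
rF'=\oint S_\perp\,{\rm d}A\ \ge0. \tag{3.3}
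$$

Conversely, let $F\ge0$ be any non-decreasing $C^1$ function. The spherical stress with

$$
p_r=\frac{F}{4\pi r^2},\qquad p_t=\frac{F'}{8\pi r},\qquad \hat\rho=\frac{(rF)'}{4\pi\zeta r^2} \tag{3.4}
$$

satisfies (A), (B) and the force balance $rp_r'+2(p_r-p_t)=0$.

*Thus $\hat v(r)$ is non-decreasing for every halo obeying (A) and (B), whatever the shape of the halo or of the baryons. It is constant on an interval exactly when $S_\perp=0$ there. Every non-negative, non-decreasing $C^1$ profile $\hat v^2$ occurs.*

The anisotropic stress is essential. An isotropic stress obeying (2.2) is uniform, and gives $\hat v\propto r$. A stress tangent to concentric spheres has $F=0$, and gives no halo.

The centrally regular Bessel profiles belong to the allowed class. A solution of (2.1) with $Y(0)=0$, $Y'(0)\ge0$ and $v^2\ge0$ is convex, so $Y/r$ is non-decreasing. Equation (3.4) then supplies the stress that supports it.

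### 3.2 Junction conditions at the matter horizon

By (3.3) the thrust cannot fall to zero, so a finite halo must end on a boundary that carries stress. We glue the two sheets along a sphere $r=r_\star$ with a common induced metric, using Israel's conditions [17]. With $[X]=X_+-X_-$, the surface stress is $-([\tilde K_{ab}]-[\tilde K]\gamma_{ab})/\kappa$, where $\gamma_{ab}$ is the induced metric.

This stress is trace-free exactly when $[\tilde K]=0$. It then equals $(\tilde\sigma^-_{ab}-\tilde\sigma^+_{ab})/\kappa$, which is the sum of the edge-mode stresses $\tilde Z_{ab}$ of the two sheets, each computed with its own outward normal. Only the jump of $\tilde K$ can vanish, since $\tilde K\simeq2/r_\star$ on a static weak-field sphere.

Let $\tilde\rho$ and $\tilde S^{AB}$ be the surface energy and spatial stress, so that the trace-free condition is $\tilde\rho=\tilde S^A{}_A$. Let $q_{AB}$ and $D_A$ be the metric and derivative on the sphere. Let $Q_A$ be the tangential part of $S_{ij}n_j$, with $S_{ij}$ smooth near the cut. At first order, force balance requires

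$$
\int_{r<r_\star}S_{ij}\,\partial_jX_i\,{\rm d}^3x+\oint\tilde S^{AB}\left(D_AX_B+\frac{X_r}{r_\star}q_{AB}\right){\rm d}A=0
$$

for every vector field $X$. The first term equals $\oint(S_rX_r+Q^AX_A)\,{\rm d}A$. Write $\tilde S^{AB}=\frac12\tilde\rho\,q^{AB}+\tilde\pi^{AB}$, with $\tilde\pi^{AB}$ trace-free. The normal and tangential components then give

$$
\tilde\rho=-r_\star S_r,\qquad D_A\tilde\pi^{AB}=Q^B+\frac{r_\star}{2}D^BS_r. \tag{3.5}
$$

Trace-free tensor harmonics on the sphere begin at $\ell=2$, and the divergence maps them one-to-one onto the vector harmonics with $\ell\ge2$. The second equation therefore has a unique solution, provided its right-hand side is orthogonal to the six $\ell=1$ vector fields.

For a rotation field, the scalar product is a component of the torque exerted by the halo. For $\xi=\mathbf e-(\mathbf e\cdot\mathbf n)\mathbf n$, with $\mathbf e$ constant, we have $D_A\xi^A=-2\,\mathbf e\cdot\mathbf n/r_\star$. The scalar product is then $\oint e_iS_{ij}n_j\,{\rm d}A$, a component of the net force. Force and torque both vanish because $S_{ij}$ is symmetric and divergence-free in the ball.

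By (3.2) and (3.5), the boundary has total energy $-\zeta\hat M$. Being trace-free, it has active gravitational mass $-2\zeta\hat M$. The mean accelerations $g_\pm=\langle\partial_r\Phi\rangle_\pm$ on its two sides are therefore

$$
g_-=g_b+\hat g,\qquad g_+=g_b+\frac{1-\zeta}{1+\zeta}\,\hat g,\qquad g_b\equiv\frac{GM_b(r)}{r^2},\quad \hat g\equiv\frac{\hat v^2}{r}. \tag{3.6}
$$

*Thus a halo of any shape can be closed on a sphere by exactly one trace-free surface stress. The mass seen from outside is $M_b+(1-\zeta)\hat M$.*

The trace-free boundary has negative energy. For $\zeta=1$ it cancels the entire mass of the halo.

### 3.3 Exact solutions of the Einstein equations

We now drop the linear approximation in spherical symmetry. Take

$$
{\rm d}s^2=-N^2{\rm d}t^2+\frac{{\rm d}r^2}{f}+r^2{\rm d}\Omega^2,\qquad f=1-2v_b^2-2\mu,
$$

where $v_b^2=GM_b(r)/r$ and $\mu=G\hat M(r)/r$. This solves the $tt$ equation. A static observer measures the squared speed $w=rN'/N$ for a circular geodesic.

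We place the baryons on randomly oriented circular orbits [18]. They have no radial pressure and a tangential pressure $\rho_bw/2$, and they are conserved by themselves. Write the radial pressure of the halo as $\kappa r^2p_r=2\zeta\mu_0(r)$. The $rr$ equation, $f(1+2w)=1+\kappa r^2p_r$, becomes

$$
w=\frac{v_b^2+\mu+\zeta\mu_0}{1-2v_b^2-2\mu}. \tag{3.7}
$$

The remaining Einstein equation follows from conservation, $rp_r'+(\hat\rho+p_r)w+2(p_r-p_t)=0$. Using $2p_t=\zeta\hat\rho-p_r$ and $\kappa r^2\hat\rho=2(r\mu)'$, we obtain

$$
(r\mu)'=I\equiv\frac{(r\mu_0)'+w\mu_0}{1-w/\zeta},\qquad 
\kappa r^2p_t=\frac{\zeta r\mu_0'+(1+\zeta)w\mu_0}{1-w/\zeta}. \tag{3.8}
$$

For $w<\zeta$, the second relation says that $p_t\ge0$ exactly when $N^{1+1/\zeta}r^2p_r$ is non-decreasing. This is the nonlinear form of (3.3).

Choose any non-decreasing $C^1$ function $U\ge0$ on $(0,r_\star)$ as the desired $\hat v^2$, and set $\mu_0=U/(1+\zeta)$. Suppose that

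$$
w_0\equiv v_b^2+U\le\varepsilon,\qquad \delta\equiv\varepsilon/\zeta\le1/20 .
$$

We solve (3.8) as a fixed point of the map $\mathcal T\mu=r^{-1}\int_0^rI\,{\rm d}r'$. The map acts on continuous functions with $\mu_0\le\mu\le(1+5\delta)\mu_0$, which form a complete space in the supremum norm.

On this set $f\ge1-5\delta/2\ge7/8$, so (3.7) gives

$$
w_0\le w\le\frac{1+5\delta}{1-5\delta/2}\,w_0,\qquad w\le\frac w\zeta\le\frac{10}{7}\delta\le\frac1{14}. \tag{3.9}
$$

Because $\mu_0$ is non-decreasing, $\mu_0\le(r\mu_0)'$. Hence

$$
(r\mu_0)'\le I\le\frac{1+10\delta/7}{1-10\delta/7}\,(r\mu_0)'\le(1+5\delta)(r\mu_0)',
$$

and $\mathcal T$ maps the set into itself. Furthermore,

$$
0<\frac{\partial w}{\partial\mu}=\frac{1+2\zeta\mu_0}{f^2}<\frac32,\qquad 
0\le\frac{\partial I}{\partial w}=\frac{\mu_0+(r\mu_0)'/\zeta}{(1-w/\zeta)^2}\le\left(\frac{14}{13}\right)^2\frac{(rU)'}{\zeta}.
$$

The mean of $(rU)'/\zeta$ over $(0,r)$ is $U/\zeta\le\delta$. So $\mathcal T$ is a contraction with constant below $2\delta$, and it has a unique fixed point. Both pressures are non-negative, so (B) holds exactly. From (3.9),

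$$
v_b^2+U\ \le\ w\ \le\ \left(1+\frac{9\varepsilon}{\zeta}\right)\left(v_b^2+U\right)\qquad\text{for all }r<r_\star. \tag{3.10}
$$

Suppose first that $r_\star=\infty$ and that the baryonic mass is finite. Let $\mu_\infty$ be the constant fixed point for the limiting data $v_b=0$, $U=U(\infty)$. The part of $I$ proportional to $r\mu_0'$ has a mean that tends to zero, because $r^{-1}\int_0^rr'\mu_0'\,{\rm d}r'=\mu_0-r^{-1}\int_0^r\mu_0\,{\rm d}r'\to0$. The rest of $I$ differs from $\mu_\infty$ by at most $2\delta|\mu-\mu_\infty|+o(1)$. It follows that

$$
\limsup_{r\to\infty}|\mu-\mu_\infty|\le2\delta\,\limsup_{r\to\infty}|\mu-\mu_\infty| .
$$

Hence $\mu\to\mu_\infty$, and $w$ converges.

Suppose instead that $r_\star$ is finite. On a static sphere $\tilde K=\sqrt f\,(2+w)/r$, and a Schwarzschild exterior has $f=1/(1+2w)$. The condition $[\tilde K]=0$ reads

$$
h(w_+)=(1+2\zeta\mu_0)\,h(w_-),\qquad h(w)=\frac{(2+w)^2}{1+2w}. \tag{3.11}
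$$

The function $h$ decreases strictly from $+\infty$ on $(-\frac12,1)$, so (3.11) has exactly one root in $(-\frac12,w_-]$. This root fixes the exterior mass through $GM_+/r_\star=w_+/(1+2w_+)$. Expanding $h\simeq4(1-w)$ recovers (3.6).

*Thus every such profile is realised by an exact solution of the Einstein equations, with the error bound (3.10). The solution either has a rotation curve with a limit at infinity, or ends on an exact trace-free boundary.*

For speeds up to $300\ {\rm km\,s^{-1}}$, the relative correction to $v^2$ is below $10^{-5}$ for $\zeta=1$ and below $10^{-3}$ for $\zeta=0.01$.

## 4 Galaxy flat rotation curves

### 4.1 The plateau

We return to the weak field and to arbitrary geometry, with a non-zero halo and $r_\star=\infty$. Equation (3.3) leaves two classes of rotation curve.

- If the thrust is unbounded, $\hat v$ rises until the weak-field approximation fails. The isotropic fluid and the growing Bessel mode are of this kind.
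- If the thrust is bounded, $\hat v$ rises to a limit $v_\infty>0$.

A halo velocity that peaks and then falls, as it does for any halo of finite mass, is excluded.

A simple condition selects the second class, and it also applies when $r_\star$ is finite. Suppose that $\langle S_\perp\rangle\le(b^2/r^2)\langle S\rangle$ for $r>b$. This holds for any superposition of straight lines of compression that pass within a distance $b$ of the centre. Then (3.3) gives $rF'\le b^2F/(r^2-b^2)$, so $F/\sqrt{1-b^2/r^2}$ is non-increasing. Consequently,

$$
\left(1-\frac{b^2}{r^2}\right)^{1/4}\hat v(r_\star)\le\hat v(r)\le\hat v(r_\star),\qquad b<r<r_\star . \tag{4.1}
$$

The halo velocity is then constant to about one per cent from $5b$ out to the horizon. For $r_\star=\infty$, lines that all pass at distance $b$ attain the lower bound.

So far we have controlled only a spherical average, whereas rotation curves are measured in a disc. Consider an isolated galaxy with bounded thrust, finite baryonic mass and $\rho_b+\hat\rho\le C/r^2$ for some constant $C$. Define the rescaled density $\hat\rho^\lambda(\mathbf y)=\lambda^2\hat\rho(\lambda\mathbf y)$, and rescale the stress in the same way. At $\mathbf x=\lambda\mathbf e$, with $|\mathbf e|=1$, the halo contributes

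$$
\mathbf x\cdot\nabla\hat\Phi=(1+\zeta)G\int\hat\rho^\lambda(\mathbf y)\,\frac{\mathbf e\cdot(\mathbf e-\mathbf y)}{|\mathbf e-\mathbf y|^3}\,{\rm d}^3y. \tag{4.2}
$$

Take any sequence of points with $\lambda\to\infty$, and write $s=|\mathbf y|$. The functions $s^2\hat\rho^\lambda$ are bounded by $C$. Along a subsequence they therefore converge weak-$*$ in $L^\infty$ to some function $\mathcal A$, and the directions $\mathbf e$ converge as well.

We next show that $\mathcal A$ depends only on direction. Force balance gives $\partial_i(S_{ij}n_j)=S_\perp/r$. Since $S_{ij}n_j=Sn_i-W_{ij}n_j$, the rescaled fields obey

$$
\partial_i\!\left(S^\lambda n_i\right)=\frac{S^\lambda_\perp}{s}+\partial_i\!\left(W^\lambda_{ij}n_j\right). \tag{4.3}
$$

On a fixed shell $s_1<s<s_2$, equation (3.3) gives

$$
\int\frac{S_\perp^\lambda}{s}\,{\rm d}^3y=F(\lambda s_2)-F(\lambda s_1)\to0 .
$$

The matrix $W$ is positive semi-definite with trace $2S$, so $|W\mathbf n|^2\le2SS_\perp$. As $S^\lambda$ is bounded on the shell, $W^\lambda\mathbf n\to0$ in $L^2$ there. The right-hand side of (4.3) therefore tends to zero as a distribution. The left-hand side tends to $\zeta s^{-2}\partial_s\mathcal A$, so $\mathcal A=\mathcal A(\mathbf n)$. Integrating $\hat\rho^\lambda$ over the unit ball fixes $\int\mathcal A\,{\rm d}\Omega=\lim\hat M(r)/r$.

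The kernel in (4.2), divided by $s^2$, is integrable over $\mathbb R^3$ and depends continuously on $\mathbf e$ in $L^1$. We may therefore pass to the limit. With $\chi=\mathbf e\cdot\mathbf n\ne1$, the radial integral is

$$
\int_0^\infty\frac{(1-s\chi)\,{\rm d}s}{(1-2s\chi+s^2)^{3/2}}=\left[\frac{s}{\sqrt{1-2s\chi+s^2}}\right]_0^\infty=1 .
$$

So (4.2) tends to $(1+\zeta)G\int\mathcal A\,{\rm d}\Omega=v_\infty^2$, which does not depend on the subsequence. The rescaled baryon density tends weakly to zero because its mass is $M_b/\lambda$, so the baryons contribute nothing in the limit. We conclude that

$$
v^2(\mathbf x)\to v_\infty^2>0\quad\text{as }|\mathbf x|\to\infty,\ \text{uniformly in direction}. \tag{4.4}
$$

*The rotation curve is therefore asymptotically flat, with the same plateau in every direction, even if the halo remains flattened or triaxial at all radii.*

### 4.2 Baryonic Tully–Fisher and radial acceleration relations

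Conditions (A) and (B) leave the height of the plateau free. However, (3.6) can be inverted:

$$
g_b=\frac{(1+\zeta)g_+-(1-\zeta)g_-}{2\zeta},\qquad \hat g=\frac{1+\zeta}{2\zeta}\,(g_--g_+). \tag{4.5}
$$

The two accelerations of the boundary thus determine the baryonic field separately from that of the halo. A law stated entirely on the boundary can therefore tie one to the other. In this subsection we add such a law as a hypothesis.

- **(C)** The mean accelerations $g_+$ and $g_-$ obey one relation, which is the same for every galaxy and every radius of the cut. In the variables (4.5) it has the form $\hat g=k(g_b)$, with $k$ positive and $C^1$.

For $\zeta=1$, this says that the mean surface energy of the horizon depends only on its outer acceleration: $\kappa\langle\tilde\rho\rangle=-k(g_+)$. We assume nothing about the shape of $k$.

Call $k$ *admissible* if a halo obeying (A)–(C) at all radii exists for every continuous baryon density of bounded support whose spherical average does not increase outwards. By section 3.1, this holds exactly when $\hat v^2=r\,k(g_b)$ is non-decreasing for all such densities. Define $\alpha={\rm d}\ln k/{\rm d}\ln g_b$ and $\beta={\rm d}\ln M_b/{\rm d}\ln r$, so that $0\le\beta\le3$. Then

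$$
\frac{{\rm d}\ln\hat v^2}{{\rm d}\ln r}=1+\alpha(\beta-2). \tag{4.6}
$$

Outside the baryons $\beta=0$, which requires $\alpha\le\frac12$. In a uniform core $\beta=3$, which requires $\alpha\ge-1$. Every value of $g_b$ occurs in each situation for some density. Conversely, (4.6) is linear in $\beta$, so these two conditions make it non-negative on all of $[0,3]$. Hence $k$ is admissible if and only if

$$
-1\le\frac{{\rm d}\ln k}{{\rm d}\ln g_b}\le\frac12 . \tag{4.7}
$$

In particular $k(g)^2/g$ is non-increasing in $g$, so the limit

$$
a_0\equiv\lim_{g\to0}\frac{k(g)^2}{g}=\sup_g\frac{k(g)^2}{g}
$$

exists in $(0,\infty]$. Now $\hat v^4=GM_b(r)\,k(g_b)^2/g_b$. If even one galaxy of finite baryonic mass has a rotation curve that stays bounded as $r\to\infty$, then $a_0$ is finite. Every galaxy of finite baryonic mass $M_b$ then satisfies

$$
\hat v^4(r)\le a_0\,GM_b(r)\quad\text{at all radii},\qquad v_\infty^4=a_0\,GM_b . \tag{4.8}
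$$

*This is the baryonic Tully–Fisher relation, with slope four and no dependence on the size or shape of the galaxy.*

Milgrom obtained the square-root law by requiring a universal acceleration relation to give flat curves [3], and the last step above is his argument. Here flatness is not an input. The exponent $\frac12$ is the largest that (B) allows, and any smaller power gives unbounded speeds.

The usual interpolating functions [19] can be tested against (4.7).

- The "simple" function has $g_b=k^2/(a_0-k)$. Then $1/\alpha=2+k/(a_0-k)>2$, so it is admissible.
- The "standard" function is parametrised by $g_b=a_0\sinh t\tanh t$ and $k=a_0e^{-t}\tanh t$. Here $k^2/g_b=a_0e^{-2t}/\cosh t$ decreases and $g_bk=\frac12a_0^2(1-e^{-2t})\tanh^2t$ increases, so it is admissible.
- The empirical fit of [2] has $k=g_b/(e^x-1)$ with $x=\sqrt{g_b/a_0}$, so $\alpha=1-x/[2(1-e^{-x})]$. It obeys (4.7) for $g_b\le15a_0$. At that acceleration the halo term has fallen to about two per cent of $g_b$, and $k$ can be continued with constant $\alpha$.

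Now set $U=r\,k(g_b)$ and $\zeta=1$ in section 3.3. This gives exact spherical solutions with a trace-free halo that obeys the dominant energy condition. For speeds up to $300\ {\rm km\,s^{-1}}$, they follow any of these admissible relations to one part in $10^5$.

The incompatibility reported in [9] is therefore not a general property of trace-free sources. It was derived for metrics in which $g_{tt}g_{rr}$ is a power of $r$, joined to Schwarzschild without a surface layer. Equation (3.2) shows why that junction is so restrictive: it sets $F(r_\star)=0$, and with it the net mass of the halo.

### 4.3 Gravitational lensing

Pressure affects light and slow orbits differently [20]. For a spherical lens with spatial metric $(1-2\Psi)\delta_{ij}$, we have $\Psi'=G(M_b+\hat M)/r^2$. Light responds to $(\Phi+\Psi)/2$, so inside the horizon

$$
g_{\rm lens}=g_b+\Gamma\hat g,\qquad \Gamma=\frac{2+\zeta}{2(1+\zeta)} . \tag{4.9}
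$$

By linearity, the same formula holds for the mean signal of randomly oriented lenses of any shape. The Tully–Fisher relation inferred from lensing therefore has slope four and normalisation $\Gamma^2a_0$.

For $\zeta=1$ we recover the factor $\Gamma=3/4$ known for braneworld halos [13]. For $\zeta=0.01$, which is still well inside our range, $\Gamma=0.995$. Weak-lensing measurements find flat curves to several hundred kiloparsecs and a Tully–Fisher relation consistent with the kinematic one [21]. This points towards small $\zeta$, although we have made no fit.

## 5 Conclusions

Earlier edge-mode models obtained rotation curves from a particular density profile in a symmetric, linearised geometry. We have replaced that profile by the force balance of the edge-mode fluid, with four results.

First, under (A) and (B) the sphere-averaged halo velocity cannot decline. Every bounded rotation curve reaches a non-zero plateau, which is the same in all directions when the density is bounded by $C/r^2$. The spherical equation of [6, 7] has no solution with such a plateau.

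Second, a halo of any shape can be closed by a unique trace-free edge-mode stress on a spherical matter horizon.

Third, the spherical halos extend to exact solutions of the Einstein equations, with an error bound that is uniform in radius.

Fourth, under (C) the allowed boundary laws are exactly those in (4.7). Each one with bounded speeds gives $v_\infty^4=a_0GM_b$, and fixes $\hat v(r)$ with no halo parameter for the individual galaxy. Trace-free halos can reproduce the RAR.

Finally, these results have limits. Conditions (B) and (C) are hypotheses that we have not derived from the microscopic surgery, and the terminating boundary itself has negative energy. We have not computed $a_0$ or $\zeta$, studied stability, or repeated the fits of [7]. For discs, (C) constrains spherical averages, so the inner mid-plane curve also depends on the shape of the halo. A strictly trace-free halo has no net mass once its boundary is included, so it cannot serve as cosmological dark matter; that role needs $\zeta<1$. The mechanism can also be ruled out directly, by a decline of $\hat v$ inside the matter horizon. If the Keplerian fall reported for the Milky Way [22] is confirmed, it must lie outside that horizon.
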